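# A short smooth proof of Chen's theorem on degenerating geodesic rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. X. Chen proved that, in a Kähler class containing a constant scalar curvature (cscK) metric, every tamed geodesic ray with non-increasing K-energy is uniformly parallel to a holomorphic line of cscK metrics. We give a short proof that uses only smooth Kähler potentials and does not need the taming hypothesis. The main point is that the distance from the ray to the automorphism orbit of the cscK metric, measured by Aubin's functional $J$, is non-increasing.

## 1. The theorem

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, scaled so that $\int\omega^n=1$. Put
$$\mathcal H=\{\varphi\in C^\infty(X,\mathbb R):\ \omega_\varphi=\omega+i\partial\bar\partial\varphi>0\}.$$
Let $R_\varphi=\operatorname{tr}_\varphi\operatorname{Ric}(\omega_\varphi)$ be the scalar curvature and $\bar R$ its average. The Monge–Ampère energy $E$ and the K-energy $K$ vanish at $0$ and satisfy
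$$dE_\varphi(v)=\int v\,\omega_\varphi^n,\qquad dK_\varphi(v)=\int v(\bar R-R_\varphi)\,\omega_\varphi^n .$$

All paths in $\mathcal H$ are smooth. A path $u_t$ is a *geodesic* if
$$c(u):=\ddot u-|\partial\dot u|_u^2$$
vanishes. The functional $E$ is affine along geodesics (see (1) below). We therefore *normalize* a geodesic so that $E(u_t)=0$, by subtracting an affine function of $t$. This does not change the metrics.

For a real function $h$, let $Y_h=\operatorname{Re}(g_\varphi^{\alpha\bar\beta}h_{\bar\beta}\partial_\alpha)$. Let $\mathfrak h_\varphi$ be the finite-dimensional space of those $h$ for which $Y_h$ is real holomorphic and $\int h\,\omega_\varphi^n=0$. If $h\in\mathfrak h_\varphi$ and $\sigma_t$ is the flow of $Y_h$, the path
$$w_t=\varphi+\int_0^t h\circ\sigma_s\,ds\qquad(t\in\mathbb R)$$
is called a *holomorphic line*. Since $L_{Y_h}\omega_\varphi=i\partial\bar\partial h$ and $Y_hh=|\partial h|^2_\varphi$, it is a geodesic with $\omega_{w_t}=\sigma_t^*\omega_\varphi$, and $E$ is constant along it. For $\varphi=0$ we denote it by $w^h_t$. Note that $w_t^h=w_1^{th}$.

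**Theorem.** *Suppose $\omega$ is cscK. Let $(\rho_t)_{t\ge0}$ be a normalized geodesic ray along which $K$ is bounded above. Then there is $h\in\mathfrak h_0$ such that*
$$\min_X\rho_0\ \le\ \rho_t-w_t^h\ \le\ \max_X\rho_0\qquad\text{for all }t\ge0 .$$
*Every metric $\omega_{w^h_t}=\sigma_t^*\omega$ is cscK, and $h\neq0$ unless $\rho$ is constant.*

This contains the main theorem of Chen's paper [8, Theorem 1.1], which partially confirmed a conjecture of Donaldson [14]. There the ray is smooth and tamed by a bounded ambient geometry, and $K$ is non-increasing along it. The conclusion is that the ray is *parallel* to a holomorphic line $w$ of cscK metrics, meaning that $\sup_t\|\rho_t-w_t\|_{C^0}<\infty$.

### Previous proofs

Chen constructs a weak ray that starts at the cscK metric and is parallel to $\rho$. He then argues that it consists of minimizers of $K$ and that these are smooth. This rests on the Chen–Tian partial regularity theory and on uniform $C^{1,1}$ estimates over growing domains.

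The shortest later proof that I know is that of Chen and Cheng [9, §4]. It follows the same plan in Darvas's finite energy space $\mathcal E^1$ [11]. That route uses four substantial results:

- convexity of $K$ along weak and finite energy geodesics [2, 4];
- the compactness theorem of [3];
- the Berman–Darvas–Lu regularity theorem for weak minimizers [5];
- uniqueness of cscK metrics modulo automorphisms [2].

Chen and Cheng treat all finite energy rays, with parallelism measured by the $d_1$-distance, and they also prove the converse existence theorem; see also [12]. Those further results are not claimed here.

### What is new

Our proof constructs no weak ray and no weak minimizer, so no regularity problem arises. It uses none of the four results above, no pluripotential theory, and no uniform $C^{1,1}$ estimate. They are replaced by one inequality (Proposition 3), which shows that a finite-dimensional minimum $m(t)$ is non-increasing. The only compactness argument takes place in $\mathfrak h_0$.

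Some ideas are borrowed. Lemma 1 is a form of the almost convexity theorem of Chen, Li and Păun [10, §5]. It uses a truncation due to Berman and Berndtsson [2], and its slope inequality goes back to [7]. We prove it in full. Lemma 2 is an integrated form of the familiar subharmonicity along the Monge–Ampère foliation. The device of minimizing over the orbit and then solving the linearized equation comes from Bando–Mabuchi [1] and Berman–Berndtsson [2], and is also used in [5].

## 2. Standard tools

Besides the usual explicit formulas for $E$ and $K$, we quote four facts.

**(A) $\varepsilon$-geodesics** ([6]; see [11, Theorem 3.1]). Given $\varphi,\psi\in\mathcal H$, $T>0$ and any sufficiently small $\varepsilon>0$, there is a smooth path $u:[0,T]\to\mathcal H$ from $\varphi$ to $\psi$ with
$$c(u)\,\omega_u^n=\varepsilon\,\omega^n .$$
This is the solvability of a non-degenerate Monge–Ampère equation, and it holds in every Kähler class. Note that $\ddot u>0$.

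**(B) The Lichnerowicz operator** [16]. At a cscK potential $\varphi$, the linearization $dR_\varphi$ of the scalar curvature is elliptic and self-adjoint on $L^2(\omega_\varphi^n)$, with kernel $\mathbb R\oplus\mathfrak h_\varphi$. Hence every smooth function orthogonal to this kernel equals $dR_\varphi(v)$ for some smooth $v$.

**(C) The Matsushima–Lichnerowicz theorem with the polar decomposition** ([16], [13, §6]). Let $G$ be the connected group of automorphisms generated by the holomorphic vector fields that have a zero. If $\omega$ is cscK, every element of $G$ has the form $\kappa\circ\exp Y_h$, with $\kappa^*\omega=\omega$ and $h\in\mathfrak h_0$.

**(D) Green's formula.** There is a constant $C_\omega$ such that $\max\varphi\le\int\varphi\,\omega^n+C_\omega$ for all $\varphi\in\mathcal H$.

We also need some elementary identities. For any path $u$ and any smooth $\chi:\mathbb R\to\mathbb R$, integration by parts gives
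$$\frac d{dt}\int\chi(\dot u)\,\omega_u^n=\int\chi'(\dot u)\,c(u)\,\omega_u^n.\tag{1}$$
Thus $E(u_t)''$ equals $0$ along a geodesic and $\varepsilon$ along an $\varepsilon$-geodesic. Along a geodesic the distribution of $\dot u_t$ is independent of $t$, and hence so is $\max_X\dot u_t$.

Write $t=\tau+\bar\tau$ with $\tau\in\mathbb C$, and put $\eta=i\,d\tau\wedge d\bar\tau$. A path $u$ defines a closed form $\Omega_u=\omega+i\partial\bar\partial u$ in the variables $(\tau,x)$. It satisfies
$$\Omega_u^{n+1}=(n+1)\,c(u)\,\omega_u^n\wedge\eta .$$
It is semipositive if $c(u)\ge0$ and positive if $c(u)>0$. Integration over $X$ commutes with $i\partial\bar\partial$, so for any smooth $F(t,x)$,
$$\Big(\int F\,\omega_u^n\Big)''\,\eta=\int_X i\partial\bar\partial F\wedge\Omega_u^n.\tag{2}$$

## 3. Two convexity lemmas

In this section and the next, $\omega$ need not be cscK.

**Lemma 1.** *Fix $\varphi,\psi\in\mathcal H$ and $T>0$. There is a constant $C$, independent of $\varepsilon$, such that the $\varepsilon$-geodesic in* (A) *satisfies*
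$$T\,dK_\varphi(\dot u_0)\le K(\psi)-K(\varphi)+C\varepsilon .$$

*Proof.* Put $\Omega=\Omega_u$, $\Delta=\operatorname{tr}_\Omega i\partial\bar\partial$, $r=\operatorname{Ric}\omega$ and $f=\log(\omega_u^n/\omega^n)$. Choose $B\ge0$ with $r\le B\omega$. We first show that
$$\Delta f-\operatorname{tr}_\Omega r\ \ge\ -\operatorname{tr}_u r\ \ge\ -B\operatorname{tr}_u\omega.\tag{3}$$

Write locally $\Omega=i\partial\bar\partial\Phi$. By a linear change of product coordinates, choose $z_0,\dots,z_n$ so that $z_0$ is a multiple of $\tau$ and $\Phi_{a\bar b}=\delta_{ab}$ at a given point. Latin indices run from $0$ to $n$. Greek indices run from $1$ to $n$, and correspond to directions tangent to $X$. The $\varepsilon$-geodesic equation and the definition of $f$ give
$$i\partial\bar\partial\log\det(\Phi_{a\bar b})=-r,\qquad i\partial\bar\partial\log\det(\Phi_{\alpha\bar\beta})=i\partial\bar\partial f-r .$$
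Take the trace of the first identity along $X$, and the full trace of the second:
$$-\operatorname{tr}_ur=\sum\Phi_{a\bar a\alpha\bar\alpha}-\sum|\Phi_{\alpha a\bar b}|^2,\qquad
\Delta f-\operatorname{tr}_\Omega r=\sum\Phi_{a\bar a\alpha\bar\alpha}-\sum|\Phi_{\alpha a\bar\beta}|^2 .$$
Every square in the second formula also occurs in the first. This proves (3).

Next we truncate $f$ from below. Put $g=-Bu-A$, where the constant $A$ is so large that $f-g>1$ at $t=0$ and at $t=T$. This choice is independent of $\varepsilon$. Fix a smooth convex function $\theta$ with $\theta(x)=0$ for $x\le-1$ and $\theta(x)=x$ for $x\ge1$, and set
$$F=g+\theta(f-g).$$
We have $0\le\theta'\le1$ and $\Delta F\ge\theta'\Delta f+(1-\theta')\Delta g$, where $\theta'=\theta'(f-g)$. Moreover,
$$\Delta g-\operatorname{tr}_\Omega r=\operatorname{tr}_\Omega(B\omega-r)-B(n+1)\ge-B(n+1).$$
Together with (3), this gives
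$$\Delta F-\operatorname{tr}_\Omega r\ge-B\,\theta'\operatorname{tr}_u\omega-B(n+1).\tag{4}$$

Since $u$ is convex in $t$, we have $u\le\max(\varphi,\psi)$. Where $\theta'\ne0$ we have $f>g-1$, and therefore $\omega^n\le C'\omega_u^n$ with $C'$ independent of $\varepsilon$. Hence
$$\int\theta'\operatorname{tr}_u\omega\ \omega^n\le C'n\int\omega\wedge\omega_u^{n-1}=C'n.\tag{5}$$

The Chen–Tian formula for the K-energy reads
$$K(u)=\int f\,\omega_u^n-E_r(u)+\bar RE(u),\qquad E_r(u)=\sum_{j=0}^{n-1}\int u\,r\wedge\omega_u^j\wedge\omega^{n-1-j}.$$
Let $k(t)$ be the same expression with $F$ in place of $f$. Then $k(t)\ge K(u_t)$, with equality near $t=0$ and $t=T$.

As in (2), a telescoping sum gives $E_r(u_t)''\,\eta=\int_Xr\wedge\Omega^n$. Also, every $(1,1)$-form $\zeta$ satisfies $\zeta\wedge\Omega^n=\varepsilon(\operatorname{tr}_\Omega\zeta)\,\omega^n\wedge\eta$. So (2), (4) and (5) yield
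$$k''=\varepsilon\int(\Delta F-\operatorname{tr}_\Omega r+\bar R)\,\omega^n\ge-C''\varepsilon,\tag{6}$$
with $C''$ independent of $\varepsilon$. Thus $Tk'(0)\le k(T)-k(0)+C''\varepsilon T^2/2$, which is the claim. ∎

**Lemma 2.** *Let $\rho$ be a geodesic and $u$ a path with $c(u)\ge0$, defined on the same interval.*

(a) *For every convex non-decreasing $\chi:\mathbb R\to\mathbb R$, the function $t\mapsto\int\chi(u_t-\rho_t)\,\omega_{\rho_t}^n$ is convex.*

(b) *If the interval is $[0,\infty)$ and $\int(u_t-\rho_t)_+\,\omega_{\rho_t}^n$ is bounded, then $u_t-\rho_t\le\max_X(u_0-\rho_0)$ for all $t$.*

*Proof.* (a) By approximation we may assume that $\chi$ is smooth. Since $\Omega_u\ge0$, $\Omega_\rho\ge0$ and $\Omega_\rho^{n+1}=0$,
$$i\partial\bar\partial\chi(u-\rho)\wedge\Omega_\rho^n\ \ge\ \chi'(u-\rho)\,(\Omega_u-\Omega_\rho)\wedge\Omega_\rho^n\ \ge\ 0 .$$
Now apply (2).

(b) Take $\chi(x)=(x-a)_+$ with $a=\max(u_0-\rho_0)$. The function in (a) is then convex, non-negative and bounded on $[0,\infty)$, and it vanishes at $0$. Hence it vanishes identically. ∎

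## 4. The key inequality

Define
$$J(\varphi,\psi)=\int(\varphi-\psi)\,\omega_\psi^n .$$
When $E(\varphi)=E(\psi)$, this is Aubin's functional of $\varphi$ with base point $\psi$.

**Proposition 3.** *Let $\rho$ be a normalized geodesic ray along which $K$ is bounded above, and let $L=\max\dot\rho_0$. Then for all $\psi\in\mathcal H$, $\lambda\ge0$ and $t\ge0$,*
$$\frac d{dt}J(\psi,\rho_t)\le L\max_Xq,\qquad\text{where}\quad q=\frac{\omega_{\rho_t}^n}{\omega_\psi^n}-1-\lambda(R_\psi-\bar R).$$

*Proof.* By (1), $\max\dot\rho_t=L$ for every $t$. We may therefore shift the ray and assume $t=0$. Call the left-hand side $D$.

For $T\ge1$, let $u$ be an $\varepsilon$-geodesic on $[0,T]$ from $\psi$ to $\rho_T$, and put $\xi=\dot u_0$. Choose $\varepsilon=\varepsilon(T)$ so small that both $\varepsilon T^2$ and the error term in Lemma 1 are at most $1$. We then have four estimates, with $C$ independent of $T$.

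1. Since $u$ is convex in $t$ and $\rho_T\le\rho_0+LT$,
$$\xi\le(\rho_T-\psi)/T\le L+C/T .$$

2. Since $E(u_t)''=\varepsilon$ and $E(u_T)=0$,
$$\Big|\int\xi\,\omega_\psi^n\Big|=\big|E(\psi)/T+\varepsilon T/2\big|\le C/T .$$

3. By Lemma 1 and the upper bound on $K(\rho_T)$,
$$\int\xi\,(\bar R-R_\psi)\,\omega_\psi^n\le C/T .$$

4. The function $J(u_t,\rho_t)$ is convex by Lemma 2(a), and it vanishes at $T$. So its derivative at $0$ satisfies
$$D+\int\xi\,\omega_{\rho_0}^n\le-J(\psi,\rho_0)/T\le C/T .$$

Estimates 2, 3 and 4 give
$$D\le-\int\xi q\,\omega_\psi^n+O(1/T).$$
Since $\int q\,\omega_\psi^n=0$, estimates 1 and 2 give
$$-\int\xi q\,\omega_\psi^n=\int(L+C/T-\xi)\,q\,\omega_\psi^n\le\big(L+O(1/T)\big)\max q .$$
Let $T\to\infty$. ∎

## 5. Proof of the Theorem

Now assume that $\omega$ is cscK, and let
$$Z=\{w_1^h:h\in\mathfrak h_0\}.$$
By (C), $Z$ is the set of all $\varphi$ with $E(\varphi)=0$ and $\omega_\varphi=\gamma^*\omega$ for some $\gamma\in G$. So $Z$ consists of cscK potentials. A holomorphic line through a point of $Z$ stays in $Z$, because a gradient vector field has a zero and so its flow lies in $G$. Define
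$$m(t)=\inf_{\varphi\in Z}J(\varphi,\rho_t).$$

**Step 1. The infimum is attained, and $m$ is locally Lipschitz.**

Write $\bar\varphi=\int\varphi\,\omega^n$. By (D), $\int|\varphi-\bar\varphi|\,\omega^n\le2C_\omega$ for all $\varphi\in\mathcal H$. Hence the function
$$J(\varphi,\rho_t)-\bar\varphi=\int(\varphi-\bar\varphi-\rho_t)\,\omega_{\rho_t}^n$$
and its $t$-derivative are bounded on bounded $t$-intervals, uniformly in $\varphi\in\mathcal H$.

Fix a norm on $\mathfrak h_0$. For $\|h\|=1$, the function $s\mapsto\int w_s^h\,\omega^n$ is convex. At $s=0$ its value and first derivative vanish, and its second derivative is $\int|\partial h|^2\omega^n>0$. By compactness of the unit sphere, its value at $s=1$ is at least some $\delta>0$ independent of $h$. By convexity it is at least $\delta s$ for $s\ge1$. Since $w_s^h=w_1^{sh}$, we obtain
$$J(w_1^h,\rho_t)\ge\delta\|h\|-C_t\qquad\text{for all }h\in\mathfrak h_0.\tag{7}$$
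So the infimum is attained. It is locally Lipschitz in $t$, being an infimum of locally uniformly Lipschitz functions.

**Step 2. $m$ is non-increasing.**

It suffices to show that $m'(t)\le0$ at each $t>0$ where $m$ is differentiable. Let $\varphi\in Z$ attain $m(t)$. The function $s\mapsto J(\varphi,\rho_s)$ touches $m$ from above at $s=t$, so
$$m'(t)=\frac d{dt}J(\varphi,\rho_t).$$

Differentiate $J(\cdot,\rho_t)$ along the holomorphic lines through its minimum point $\varphi$. This gives $\int h\,\omega_{\rho_t}^n=0$ for all $h\in\mathfrak h_\varphi$. Thus $\omega_{\rho_t}^n/\omega_\varphi^n-1$ is orthogonal to $\mathbb R\oplus\mathfrak h_\varphi$ in $L^2(\omega_\varphi^n)$. By (B), there is a smooth $v$ with
$$dR_\varphi(v)=\frac{\omega_{\rho_t}^n}{\omega_\varphi^n}-1 .$$

Apply Proposition 3 with $\psi=\varphi+v/\lambda$, and let $\lambda\to\infty$. Since $R_\varphi=\bar R$, we have $\lambda(R_\psi-\bar R)\to dR_\varphi(v)$ uniformly. Hence $q\to0$ uniformly. The left-hand side tends to $\frac d{dt}J(\varphi,\rho_t)$, so $m'(t)\le0$.

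**Step 3. Choice of the line.**

Put $C_0=|J(0,\rho_0)|$. By Step 2, $m(T)\le m(0)\le C_0$. So for each $T\ge1$ there is $h_T\in\mathfrak h_0$ with $J(w_T^{h_T},\rho_T)\le C_0$. By Lemma 2(a),
$$J(w_t^{h_T},\rho_t)\le C_0\qquad(0\le t\le T).$$
Taking $t=1$ and using (7), we see that the $h_T$ are bounded. Let $h$ be a limit point as $T\to\infty$, and put $w=w^h$. Then
$$J(w_t,\rho_t)\le C_0\qquad\text{for all }t\ge0.\tag{8}$$

**Step 4. The uniform bound.**

Fix $t$, and put $y=\rho_t-w_t$ and $a_j=\int y\,\omega_{\rho_t}^j\wedge\omega_{w_t}^{n-j}$. Integration by parts gives
$$a_j-a_{j+1}=\int i\partial y\wedge\bar\partial y\wedge\omega_{\rho_t}^j\wedge\omega_{w_t}^{n-1-j}\ge0 .$$
By (8), $a_n\ge-C_0$, so every $a_j\ge -C_0$. On the other hand,
$$a_0+\dots+a_n=(n+1)\big(E(\rho_t)-E(w_t)\big)=0.$$
Hence $a_0\le nC_0$.

Since $\omega_{w_t}=\sigma_t^*\omega$, the function $y\circ\sigma_t^{-1}$ belongs to $\mathcal H$, and its mean with respect to $\omega^n$ is $a_0$. By (D), $y\le C_1:=nC_0+C_\omega$. Using (8) once more, we get for all $t$
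$$\int(\rho_t-w_t)_+\,\omega_{w_t}^n\le C_1,\qquad
\int(w_t-\rho_t)_+\,\omega_{\rho_t}^n=\int(y_+-y)\,\omega_{\rho_t}^n\le C_1+C_0 .$$
Both $\rho$ and $w$ are geodesics, so Lemma 2(b) applies in both orders. As $w_0=0$, it gives
$$\min\rho_0\le\rho_t-w_t\le\max\rho_0 .$$

Finally, suppose $h=0$. Then $\rho_t(x)$ is bounded and convex in $t$, so $\dot\rho\le0$. Since $\int\dot\rho\,\omega_\rho^n=0$, the ray is constant. ∎

## 6. A complement: the lower bound for the K-energy

This section is not needed for the Theorem. It shows that Lemma 1 also gives Chen's lower bound [8, Theorem 1.5], again without taming. For Chen's application to test configurations, a simplified proof was given by Tosatti [17].

**Proposition 4.** *In any Kähler class, suppose that $K$ is bounded along a geodesic ray $\rho$, and that $\inf_t\int(R_{\rho_t}-\bar R)^2\omega_{\rho_t}^n=0$. Then $K\ge\inf_tK(\rho_t)$ on $\mathcal H$.*

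*Proof.* Let $u$ be an $\varepsilon$-geodesic and $\gamma$ a geodesic, both on $[0,T]$. Choose $C$ with $2C\omega_{\gamma_t}^n>\omega^n$ for all $t$. We use two instances of the maximum principle.

- The function $u-\gamma$ has no interior maximum. At such a point we would have $0<\Omega_u\le\Omega_\gamma$, whereas $\Omega_\gamma^{n+1}=0$.
- The function $u-\gamma+C\varepsilon t(T-t)$ has no interior minimum. At such a point we would have $\Omega_u\ge\Omega_\gamma+2C\varepsilon\eta$, and so $\omega^n\ge2C\omega_\gamma^n$.

First let $u$ join $\psi$ to $\psi'$ on $[0,1]$, and put $b=\|\psi-\psi'\|_{C^0}$. Comparison with the geodesics $\psi\pm bt$ gives $|\dot u_0|\le b+O(\varepsilon)$. Letting $\varepsilon\to0$ in Lemma 1, we obtain
$$K(\psi')\ge K(\psi)-\|\psi-\psi'\|_{C^0}\,N(\psi),\qquad N(\psi):=\int|R_\psi-\bar R|\,\omega_\psi^n.\tag{9}$$

Now let $u$ join an arbitrary $\varphi\in\mathcal H$ to $\rho_T$ on $[0,T]$, and put $a=\|\varphi-\rho_0\|_{C^0}$. Comparison with $\rho$ gives $\|u_t-\rho_t\|_{C^0}\le a+O(\varepsilon)$. By (6), the inequality $k(t)\ge K(u_t)$, and (9),
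$$\Big(1-\frac tT\Big)K(\varphi)+\frac tTK(\rho_T)\ \ge\ K(u_t)-O(\varepsilon)\ \ge\ K(\rho_t)-aN(\rho_t)-O(\varepsilon).$$
Let $\varepsilon\to0$ and then $T\to\infty$. This gives $K(\varphi)\ge K(\rho_t)-aN(\rho_t)$ for every $t$. By the Cauchy–Schwarz inequality, $\inf_tN(\rho_t)=0$, and the claim follows. ∎

In the polarized case, the K-semistability asserted in [8, Theorem 1.5] follows from Donaldson's lower bound for the Calabi functional [15].
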